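# Necessary and sufficient conditions for synchronizability in arrays of coupled linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical linear systems, coupled through relative outputs, are to be synchronized by one linear time-invariant feedback law over every graph in a prescribed set. It is shown that the existence of such a law is decided by a count of poles and zeros. This holds for arbitrary multivariable systems and for any set of connected graphs whose nonzero Laplacian eigenvalues accumulate at zero or at infinity. The set enters the count only through two indices, each equal to 1, 2 or ∞. A rank condition characterizes the systems that are synchronizable over all the remaining sets. For fully actuated systems, a sharp condition is obtained under which a *static* gain exists for almost every output matrix, and it is shown that "almost" cannot be removed.

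## 1 Introduction

A feedback law for a network usually has to be fixed before the network is known. The designer is given the model of one system and a set of possible interconnections, and needs a single law that synchronizes the array for every member of the set. The stability problem splits along the Laplacian eigenvalues [2, 11, 18]. The task is therefore to stabilize all the loops $\lambda P(s)$ at once, where $P$ is the transfer matrix of one system and $\lambda$ runs over the nonzero eigenvalues that can occur.

Tuna [16] asked which systems admit such a law for a given set. He considered fully actuated systems and static gains. Over all connected graphs, he showed that neutral stability with detectability suffices, and that Jordan blocks on the imaginary axis are harmless under full-state coupling. He also showed that the double integrator with position output cannot be synchronized.

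Later work has taken two directions. In the first, the designer receives extra resources: bounds on the spectrum [13], exchange of controller states [7, 12], powers of the Laplacian [4], or nonlinear adaptation [14]. The second studies what is possible without them. Tegling, Bamieh and Sandberg [15] proved that the standard consensus laws for integrator chains lose stability as many graph families grow. Closest to our problem, Liu, Saberi and Stoorvogel [8] gave sufficient conditions for a dynamic law to work over all connected graphs. These combine neutral stability with minimum-phase and relative-degree requirements, and conditions of this kind are shown there to be necessary for single-input single-output systems. For real $\lambda$ bounded away from zero, the problem meets the theory of gain margins [1, 6, 9]. To our knowledge, the published work contains no necessary and sufficient condition for general multivariable systems and general sets of graphs. We establish the following.

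- **(a)** An exact test for synchronizability of any $(A,B,C)$ over any set whose eigenvalues accumulate at zero or infinity.
- **(b)** An exact condition for synchronizability over every other set.
- **(c)** A sharp condition for Tuna's static problem, for almost every output matrix. With $r$ outputs, imaginary eigenvalues can have multiplicity up to $r$ over directed graphs and up to $2r$ over undirected graphs.
- **(d)** Examples in which a dynamic law exists and a static one does not.

The test also determines how many scalar signals neighbors must exchange when relative outputs alone are not enough. Our tools are classical: the Smith–McMillan form [17], Foster's reactance theorem [3], sequential loop closing [10], and the Gauss–Lucas argument for the operator $1+\alpha\,d/ds$.

Section 2 fixes notation and Section 3 states the main theorem. Section 4 constructs the feedback laws, and Section 5 proves the nonexistence statements. Section 6 treats the dual problem and some consequences.

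## 2 Notation and definitions

Let $\mathbb H^\circ$ be the open right half-plane, $\partial\mathbb H$ the imaginary axis together with $\infty$, and $\mathbb H=\mathbb H^\circ\cup\partial\mathbb H$. A subset of the Riemann sphere is *symmetric* if it is closed under conjugation. The order of $f$ at $\sigma$, written $\operatorname{ord}_\sigma f$, is taken in the coordinate $z=s-\sigma$, or $z=1/s$ if $\sigma=\infty$. Poles have negative order. Let $\mathcal R$ be the principal ideal domain of real rational functions without poles in $\mathbb H$.

**Interconnections.** As in [16], an *interconnection* is a matrix $\Gamma=[\gamma_{ij}]\in\mathbb R^{p\times p}$, $p\ge2$, with zero row sums and nonnegative off-diagonal entries. It is *connected* if some node of its graph can be reached from all the others. Then $0$ is a simple eigenvalue of $-\Gamma$ and the others lie in $\mathbb H^\circ$. The set of all connected interconnections is $\mathcal G_{>0}$. Its subset on which the nonzero eigenvalues of $-\Gamma$ have real part at least $\delta>0$ is $\mathcal G_{\ge\delta}$.

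For a nonempty $\mathcal S\subset\mathcal G_{>0}$, let $\Lambda$ be the set of all nonzero eigenvalues of the matrices $-\Gamma$, $\Gamma\in\mathcal S$. For any nonempty symmetric $\Lambda\subset\mathbb H^\circ$ define the *indices*
$$
\kappa_0(\Lambda)=\begin{cases}\infty&\text{if }\inf_\Lambda|\lambda|>0,\\ 2&\text{if }\inf_\Lambda|\lambda|=0\text{ and }\operatorname{Im}\lambda=O(|\lambda|^{3/2})\text{ as }\lambda\to0\text{ in }\Lambda,\\ 1&\text{otherwise,}\end{cases}
$$
and $\kappa_\infty(\Lambda)=\kappa_0(1/\Lambda)$. Thus $\kappa_\infty=\infty$ means that $\Lambda$ is bounded. Here are the values $(\kappa_0,\kappa_\infty)$ for some common sets.

| Set | all members | members with $\Gamma=\Gamma^T$ |
|---|---|---|
| $\mathcal G_{>0}$ | $(1,1)$ | $(2,2)$ |
| $\mathcal G_{>0}$ with all $\gamma_{ii}\ge-1$ | $(1,\infty)$ | $(2,\infty)$ |
| $\mathcal G_{\ge\delta}$ | $(\infty,1)$ | $(\infty,2)$ |

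**Systems.** For a real triple $(A,B,C)$ with $n$ states, let $P(s)=C(sI-A)^{-1}B$ have normal rank $\rho$, and let $a(s)=\det(sI-A)$. Let $m(s)$ and $\nu(s)$ be the algebraic and geometric multiplicities of $s$ as an eigenvalue of $A$. Both are zero at other points, including $\infty$. For finite $s$ put
$$
\rho(s)=\operatorname{rank}\begin{bmatrix}sI-A&B\\-C&0\end{bmatrix}-n .
$$
For $s\in\mathbb H$ and $0\le k\le\rho$ define
$$
\pi_k(s)=m(s)+\min\{\operatorname{ord}_s f:\ f\text{ is a }k\times k\text{ minor of }P\},
$$
so that $\pi_0=m$. Each $\pi_k$ vanishes at all but finitely many points.

We use the Smith–McMillan form over $\mathcal R$ [17]:
$$
P=U\begin{bmatrix}\operatorname{diag}(\varphi_1/\psi_1,\dots,\varphi_\rho/\psi_\rho)&0\\0&0\end{bmatrix}V .
$$
Here $U,V$ are invertible over $\mathcal R$, the elements $\varphi_k,\psi_k\in\mathcal R$ are coprime, $\varphi_k\mid\varphi_{k+1}$ and $\psi_{k+1}\mid\psi_k$. By the Cauchy–Binet formula,
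$$
\pi_k(s)=m(s)+\sum_{i\le k}\operatorname{ord}_s(\varphi_i/\psi_i).\tag{1}
$$

**Fact 1.** *The sequence $k\mapsto\pi_k(s)$ is nonnegative and convex, and $\pi_k(\infty)\ge k$. If a finite $s\in\mathbb H$ is an uncontrollable or unobservable eigenvalue, then $\pi_k(s)>0$ for all $k$. Otherwise $\nu(s)\le\rho(s)$, and $\pi_k(s)=0$ if and only if $\nu(s)\le k\le\rho(s)$.*

**Proof.** Convexity follows from (1), and the bound at $\infty$ from strict properness. The minor of $P$ with rows $\mathcal I$ and columns $\mathcal J$, multiplied by $a$, is the polynomial
$$
\det\begin{bmatrix}sI-A&B_{\mathcal J}\\-C_{\mathcal I}&0\end{bmatrix}.
$$
Hence $\pi_k(s)\ge0$, with equality exactly when one of these determinants is nonzero at $s$. That requires $s$ to be controllable and observable, and $\nu(s)\le k\le\rho(s)$.

Suppose $s$ is controllable and observable. The value $k=\nu(s)$ is attained by choosing $B_{\mathcal J}$ to complement the range of $sI-A$, and $C_{\mathcal I}$ injective on its kernel. The value $k=\rho(s)$ is attained by extending the first $n$ rows and the first $n$ columns of the system matrix to a row basis and a column basis. Convexity gives the values in between. ∎

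## 3 Problem statement and main theorem

Consider the array
$$
\dot x_i=Ax_i+Bu_i,\qquad y_i=Cx_i,\qquad z_i=\sum_{j\ne i}\gamma_{ij}(y_j-y_i),
$$
in which every system applies the same *law*
$$
\dot\xi_i=A_c\xi_i+B_cz_i,\qquad u_i=C_c\xi_i+D_cz_i .
$$
Let $K(s)$ be the transfer matrix of the law and $a_c(s)=\det(sI-A_c)$. A *static* law is $u_i=Lz_i$.

**Definition 1.** The triple $(A,B,C)$ is *synchronizable with respect to $\mathcal S$* if one law gives $x_i-x_j\to0$ and $\xi_i-\xi_j\to0$ for all $i,j$, all $\Gamma\in\mathcal S$ and all initial conditions.

Triangularizing $\Gamma$ shows, as usual [2, 18], that a law has this property if and only if the characteristic polynomial
$$
\chi(s,\lambda)=a(s)\,a_c(s)\det\big(I+\lambda P(s)K(s)\big)\tag{2}
$$
is Hurwitz in $s$ for every $\lambda\in\Lambda$. Our question is:

> *Given $\mathcal S$, exactly which systems are synchronizable with respect to it?*

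**Definition 2.** The triple *passes the test* for $(\kappa_0,\kappa_\infty)$ if there is an integer $0\le d\le\rho$ with the following property. For every $s\in\mathbb H$ there is an integer $0\le j\le d$ such that:

- **(T1)** $\pi_j(s)=0$.
- **(T2)** If $\kappa_0<\infty$, then $\pi_0(s)\le\kappa_0\,j$ when $s\in\partial\mathbb H$, and $\pi_0(s)=0$ when $s\in\mathbb H^\circ$.
- **(T3)** If $\kappa_\infty<\infty$, then $\pi_d(s)\le\kappa_\infty(d-j)$ when $s\in\partial\mathbb H$, and $\pi_d(s)=0$ when $s\in\mathbb H^\circ$.

One may think of $d$ scalar loops. At a boundary point, $j$ of them carry up to $\kappa_0$ poles each, and the rest carry up to $\kappa_\infty$ zeros each. By Fact 1, (T1) includes stabilizability and detectability.

For static laws with $\kappa_0=2$ we also use the condition, familiar from second-order consensus [19],
$$
\sup_{\lambda\in\Lambda}\frac{(\operatorname{Im}\lambda)^2}{|\lambda|^2\operatorname{Re}\lambda}<\infty .\tag{3}
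$$
It holds if $\Lambda$ is real. It also follows from $\kappa_0=2$ when the degrees $|\gamma_{ii}|$ are bounded by some $D$ throughout $\mathcal S$, since Gershgorin's theorem then gives $|\lambda|^2\le2D\operatorname{Re}\lambda$.

**Theorem 1.** *Let $\mathcal S\subset\mathcal G_{>0}$ be nonempty, with indices $\kappa_0,\kappa_\infty$.*

- **(a)** *Suppose at least one index is finite. Then $(A,B,C)$ is synchronizable with respect to $\mathcal S$ if and only if it passes the test for $(\kappa_0,\kappa_\infty)$.*
- **(b)** *A triple is synchronizable with respect to every set whose indices are both infinite if and only if it is stabilizable and detectable and $\nu(s)\le\rho(s')$ for all $s,s'\in\mathbb H^\circ$.*
- **(c)** *Let $B=I$, $r\ge1$ and $\kappa_0<\infty$. If $\kappa_0=2$, assume (3). Consider the condition*

  **(S)** *$A$ has no eigenvalue in $\mathbb H^\circ$, and $m(s)\le\kappa_0r$ and $\nu(s)\le r$ for every imaginary $s$.*

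  *If (S) holds, a static synchronizing law exists for every $C\in\mathbb R^{r\times n}$ outside a proper algebraic subset. If (S) fails, no law, static or dynamic, exists for any $C\in\mathbb R^{r\times n}$.*
- **(d)** *There are observable systems with $B=I$ that satisfy (S) and are synchronizable with respect to $\mathcal G_{>0}$, but not by a static law. The same is true for the set of undirected connected interconnections.*

A set with bounded degrees and $\kappa_0=\infty$ lies in some $\mathcal G_{\ge\delta}$. There, for $B=I$, a static law exists exactly when $(C,A)$ is detectable [16]. Together with (c), this settles the static problem for *every* set with bounded degrees, up to a null set of output matrices.

## 4 Cases when synchronizing feedback exists

### 4.1 A single loop

Say that a real rational function $g$ *avoids* $\Lambda$ if $g(s)\neq-1/\lambda$ for all $s\in\mathbb H$ and $\lambda\in\Lambda$. Poles in $\mathbb H$ are allowed.

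**Lemma 1.** *Let $\Pi,Z\subset\mathbb H$ be finite, symmetric and disjoint. Assume that $\Pi\subset\partial\mathbb H$ if $\kappa_0<\infty$, that $Z\subset\partial\mathbb H$ if $\kappa_\infty<\infty$, and that at least one of $\Pi,Z$ lies in $\partial\mathbb H$. Then for every $N\geq 1$ there is a $g$ that avoids $\Lambda$, has a pole of order at least $\min(\kappa_0,N)$ at each point of $\Pi$, and has a zero of order at least $\min(\kappa_\infty,N)$ at each point of $Z$.*

**Proof.** By adding boundary points we may assume that $\Pi$ and $Z$ are nonempty. A function $g$ avoids $\Lambda$ if and only if $1/g$ avoids $1/\Lambda$. So each step below has a mirror image, with poles and zeros exchanged and the two indices exchanged.

*Step 1: simple poles and zeros, when $\Pi\cup Z\subset\partial\mathbb H$.* Enlarge the two sets so that their union contains $0$ and $\infty$ and they alternate along the upper imaginary half-axis. Foster's theorem [3] gives a reactance function with exactly these poles and zeros. It maps $\mathbb H$ into $\mathbb H$, so it avoids every $\Lambda$.

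*Step 2: simple poles and zeros of order $N$, when $\Lambda$ is bounded and $\Pi\subset\partial\mathbb H$.* Let $f$ be the sum of $1/(s-\sigma)$ over the finite $\sigma\in\Pi$, plus $s$ if $\infty\in\Pi$. Then $\operatorname{Re}f\ge0$ on $\mathbb H\setminus\Pi$. Hermite interpolation in the variable $1/(s+1)$ gives $w\in\mathcal R$ with $w=O(z^N)$ at the points of $Z$ and $w=1+O(z^2)$ at the points of $\Pi$.

Near $\Pi$ we have $w(1+f)=1+f+O(z)$, which has positive real part in $\mathbb H$. On the rest of $\mathbb H$ the function $w(1+f)$ is bounded. The points $-1/\lambda$ have negative real part and are bounded away from zero. Hence a small positive multiple of $w(1+f)$ avoids $\Lambda$.

*Step 3: doubling the poles, when $\kappa_0\ge2$.* There are constants $c,M$ such that $(\operatorname{Im}\mu)^2\le c|\mu|$ for all $\mu\in1/\Lambda$ with $|\mu|\ge M$. Put
$$
\Phi(v)=v+\frac v{1+v}+\varepsilon v^2 .
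$$
We claim that, for small $\varepsilon>0$, every solution of $\Phi(v)=-\mu$ with $\mu\in1/\Lambda$ has $\operatorname{Re}v<0$. Suppose $v=x+\mathrm iy$ is a solution with $x\ge0$. Then
$$
-\operatorname{Re}\mu=(1+x)\big(1-|1+v|^{-2}\big)+\varepsilon(x^2-y^2)\ge\frac{y^2}{1+y^2}-\varepsilon y^2,
$$
$$
Y:=|\operatorname{Im}\mu|=|y|\big(1+|1+v|^{-2}+2\varepsilon x\big)\ge|y| .
$$
Since $\operatorname{Re}\mu>0$, we get $Y^2>1/\varepsilon-1$ and $\operatorname{Re}\mu\le\varepsilon Y^2$. For small $\varepsilon$ this gives $|\mu|\ge M$, and hence $1\le c(1/Y+\varepsilon)$. That is false for small $\varepsilon$, which proves the claim.

Therefore $\Lambda'=\{-1/v:\Phi(v)\in-1/\Lambda\}$ is a symmetric subset of $\mathbb H^\circ$. If $g$ avoids $\Lambda'$, then $\Phi\circ g$ avoids $\Lambda$. Composition with $\Phi$ doubles the order of each pole of $g$ and preserves the order of each zero.

Near $v=0$ we have $|\Phi(v)|\asymp|v|$ and $|\operatorname{Im}\Phi(v)|\asymp|\operatorname{Im}v|$. Hence $\kappa_\infty(\Lambda')\ge\kappa_\infty(\Lambda)$. Since $\Phi(\infty)=\infty$, the property $\kappa_0=\infty$ also passes from $\Lambda$ to $\Lambda'$.

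*Step 4: assembly.* Suppose $\kappa_\infty=\infty$ and $\Pi\subset\partial\mathbb H$. Apply Step 3 zero times, once, or $N$ times, according as $\kappa_0$ is $1$, $2$ or $\infty$. Then apply Step 2 to the resulting bounded set. The case $\kappa_0=\infty$, $Z\subset\partial\mathbb H$ is the mirror image.

In the only remaining case, both indices are finite. Apply Step 3 if $\kappa_0=2$, then its mirror image if $\kappa_\infty=2$, and then Step 1. ∎

### 4.2 Dynamic laws

The next lemma shows that the numbers $\pi_k$ are the only constraints on the closed-loop polynomial.

**Lemma 2.** *Let $1\le d\le\rho$, and suppose that for each $s\in\mathbb H$ some $j\le d$ satisfies (T1). Let $\chi_0,\dots,\chi_d\in\mathcal R$ satisfy $\chi_0(\infty)\ne0$ and $\operatorname{ord}_s\chi_k\ge\pi_k(s)$ for all $s\in\mathbb H$. Then there is a law whose polynomial (2) is nonzero at every $(s,\lambda)$ with $\operatorname{Re}s\ge0$ and $\sum_k\chi_k(s)\lambda^k\ne0$.*

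**Proof.** We have $\min_{k\le d}\pi_k(s)=0$, so (1) gives $\operatorname{ord}_s(\psi_1\cdots\psi_d)=m(s)$. Consequently
$$
\Delta_k=\varphi_1\cdots\varphi_k\,\psi_{k+1}\cdots\psi_d
$$
has order $\pi_k(s)$ at every $s\in\mathbb H$. Thus $t_k=\chi_k/\Delta_k$ belongs to $\mathcal R$.

Define $X,Y\in\mathcal R^{d\times d}$ as follows. For $k<d$, row $k$ of $X$ is $-e_{k+1}^T$ and row $k$ of $Y$ is $e_k^T$. The last row of $X$ is $(t_0,\dots,t_{d-1})$, and that of $Y$ is $t_de_d^T$. Expansion along the last row gives
$$
\det\big(\operatorname{diag}(\psi_k)X+\lambda\operatorname{diag}(\varphi_k)Y\big)=\sum_{k=0}^dt_k\Delta_k\lambda^k=\sum_{k=0}^d\chi_k\lambda^k .
$$
In particular $\det X=t_0$, which is nonzero at $\infty$. Hence
$$
K=V^{-1}\begin{bmatrix}YX^{-1}&0\\0&0\end{bmatrix}U^{-1}
$$
is proper. Take a minimal realization of $K$. Then $a_c$ is the least common denominator of the minors of $K$ [5].

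Each minor of $YX^{-1}$, multiplied by $\det X$, is up to sign a maximal minor of $\begin{bmatrix}X\\Y\end{bmatrix}$. By Cauchy–Binet, $t_0$ times any minor of $K$ therefore lies in $\mathcal R$. So $\operatorname{ord}_sa_c\le\operatorname{ord}_st_0$ whenever $\operatorname{Re}s\ge0$. Finally,
$$
\chi(s,\lambda)=\frac{a\,a_c}{\psi_1\cdots\psi_d\,t_0}\sum_k\chi_k\lambda^k ,
$$
and the fraction has no zero with $\operatorname{Re}s\ge0$. ∎

**Algorithm 1.** We are given $1\le d\le\rho$ and integers $j(s)=j(\bar s)\le d$ satisfying (T1). Let $N$ bound $\pi_0$ and $\pi_d$ on $\mathbb H$.

*Step 1.* For $k=1,\dots,d$, apply Lemma 1 to
$$
\Pi_k=\{s:\pi_0(s)>0,\ j(s)\ge k\},\qquad Z_k=\{s:\pi_d(s)>0,\ j(s)<k\}.
$$
Write the resulting function as $b_k/a_k$ with $a_k,b_k\in\mathcal R$ coprime.

*Step 2.* Expand $\prod_{k=1}^d(a_k+\lambda b_k)=\sum_k\chi_k\lambda^k$.

*Step 3.* Obtain the law from Lemma 2.

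The following result establishes the "if" parts of Theorem 1(a) and (b).

**Lemma 3.** *Under the conditions in Theorem 1(a) or (b), a synchronizing law exists.*

**Proof.** For (a), take $d$ and $j(s)$ from the test. By (T2) and (T3), the hypotheses of Lemma 1 hold for each pair $\Pi_k,Z_k$.

For (b), take $d=\rho$. Put $j(s)=\nu(s)$ on $\partial\mathbb H$, and let $j(s)$ be the constant $j^*=\max_{\mathbb H^\circ}\nu$ on $\mathbb H^\circ$. Fact 1 gives (T1). Moreover $Z_k\subset\partial\mathbb H$ for $k\le j^*$ and $\Pi_k\subset\partial\mathbb H$ for $k>j^*$, so Lemma 1 again applies.

If $d=0$, then (T1) says that $A$ is Hurwitz, and $K=0$ works. Otherwise run Algorithm 1. No factor $a_k+\lambda b_k$ vanishes on $\mathbb H$ for $\lambda\in\Lambda$. It remains to check the hypotheses of Lemma 2.

Since $j(\infty)=0$ and $\pi_d(\infty)>0$, every $Z_k$ contains $\infty$. Hence $\chi_0(\infty)\neq0$.

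Fix $s$ and write $j=j(s)$. By Lemma 1, with (T2) and (T3) when the indices are finite, each of $a_1,\dots,a_j$ has order at least $\pi_0(s)/j$ at $s$. Likewise each of $b_{j+1},\dots,b_d$ has order at least $\pi_d(s)/(d-j)$.

If $k<j$, every term of $\chi_k$ contains at least $j-k$ of $a_1,\dots,a_j$. Convexity and $\pi_j(s)=0$ then give
$$
\operatorname{ord}_s\chi_k\ge\frac{j-k}{j}\,\pi_0(s)\ge\pi_k(s).
$$
If $k>j$, every term contains at least $k-j$ of $b_{j+1},\dots,b_d$, so
$$
\operatorname{ord}_s\chi_k\ge\frac{k-j}{d-j}\,\pi_d(s)\ge\pi_k(s).
$$
For $k=j$ there is nothing to prove. ∎

### 4.3 Static laws

Now let $B=I$, so that $\chi(s,\lambda)=\det(sI-A+\lambda LC)$. We first find stable factors. We then show that their product can be assigned *exactly* by a static gain.

**Lemma 4.** *Let $f$ be a nonconstant polynomial with all roots imaginary. If the roots are simple, then $f+\lambda f'$ is Hurwitz for $\operatorname{Re}\lambda>0$. If they are at most double and $\eta>0$, then $f+\lambda(f'+\eta f'')$ is Hurwitz whenever*
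$$
\eta(\operatorname{Im}\lambda)^2<|\lambda|^2\operatorname{Re}\lambda .\tag{4}
$$

**Proof.** Let $h$ be a complex polynomial without roots in $\mathbb H^\circ$, and let $\operatorname{Re}\alpha>0$. If $\operatorname{Re}s\ge0$ and $h(s)\ne0$, then $\operatorname{Re}(h'(s)/h(s))\ge0$, so $h(s)+\alpha h'(s)\ne0$. Thus the operator $1+\alpha\,d/ds$ creates no new root in the closed right half-plane. It also lowers the multiplicity of each imaginary root by one. This proves the first statement.

For the second, let $-\alpha,-\beta$ be the roots of $t^2+\lambda t+\eta\lambda$. Then
$$
f+\lambda(f'+\eta f'')=(1+\alpha\,d/ds)(1+\beta\,d/ds)f ,
$$
so it suffices to show that this quadratic is Hurwitz. In terms of $\mu=1/\lambda$, (4) is the convex region $\operatorname{Re}\mu>\eta(\operatorname{Im}\mu)^2$. The quadratic is Hurwitz for real $\mu>0$. A root $t=\mathrm iy$ would give $\mu=(\eta+\mathrm iy)/y^2$, which lies on the boundary of the region. The claim follows by continuity. ∎

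Let $h_1,h_2,\dots$ be the invariant factors of $A$, with $h_{k+1}\mid h_k$. Put $\delta_k(A)=h_{k+1}h_{k+2}\cdots$, the greatest common divisor of the minors of $sI-A$ of size $n-k$. Let $\mathcal P_k$ be the space of real polynomials of degree at most $n-k$ that are divisible by $\delta_k(A)$.

For a row $c$ and a column $l$ with $cl\ne0$, the *compression* of $A$ is the map on $\ker c$ obtained by applying $A$ and then projecting onto $\ker c$ along $l$.

**Lemma 5.** *For all rows $c$ outside a proper algebraic set, the linear map*
$$
l\longmapsto\det W,\qquad W=\begin{bmatrix}sI-A&l\\-c&0\end{bmatrix},
$$
*is onto $\mathcal P_1$. Moreover, each element of $\mathcal P_1$ of degree $n-1$ is attained by an $l$ with $cl\neq0$ whose compression $A_1$ satisfies $\delta_k(A_1)=\delta_{k+1}(A)$ for all $k\ge1$.*

**Proof.** Outside a proper algebraic set, $c$ has minimal polynomial $h_1$ under right multiplication by $A$. The cyclic decomposition theorem then gives coordinates in which $A=\operatorname{diag}(A',A'',A''')$ and $c=(c',0,0)$, with the following properties. The pair $(c',A')$ is observable, with characteristic polynomial $h_1$. The block $A''$ is cyclic, with characteristic polynomial $h_2$. The block $A'''$ has invariant factors $h_3,h_4,\dots$. The last two blocks may be empty.

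Take $l=(l',l'',0)$ with $(A'',l'')$ controllable. Then $\det W=\delta_1(A)\,b$, where $b=h_1\,c'(sI-A')^{-1}l'$. By observability, $b$ is an arbitrary polynomial of degree less than $\deg h_1$. This proves surjectivity. The coefficient of $s^{n-1}$ in $\det W$ is $cl$.

Suppose $cl\neq0$. In a basis consisting of $l$ and a basis of $\ker c$, unimodular operations reduce $W$ to $\operatorname{diag}(sI-A_1,I_2)$. So the invariant factors of $A_1$ can be read from $W$.

The matrix $\begin{bmatrix}sI-A'\\-c'\end{bmatrix}$ has full column rank at every $s$. Unimodular row operations therefore turn it into $\begin{bmatrix}I\\0\end{bmatrix}$. After column operations, $W$ becomes the direct sum of an identity matrix, $sI-A'''$, and
$$
\begin{bmatrix}sI-A''&l''\\0&b\end{bmatrix}.
$$
By controllability, this last block has corank at most one at every $s$. Its only nontrivial invariant factor is thus its determinant $bh_2$. Up to constants, the invariant factors of $A_1$ are therefore $bh_2,h_3,h_4,\dots$. ∎

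**Lemma 6.** *Let $1\le d\le n$. For $k=1,\dots,d$, let $q_k(\cdot,\varepsilon)\in\mathcal P_k$ depend polynomially on $\varepsilon$, with $\deg q_k(\cdot,0)=n-k$. Then for every $C\in\mathbb R^{d\times n}$ outside a proper algebraic set, and all sufficiently small $\varepsilon>0$, there is a real $L$ with*
$$
\det(sI-A+\lambda LC)=a(s)+\sum_{k=1}^d\varepsilon^{k(k-1)/2}\,q_k(s,\varepsilon)\,\lambda^k .
$$

**Proof.** Let $c_1,\dots,c_d$ be the rows of $C$. We seek $L=[\,l_1\ \ \varepsilon l_2\ \cdots\ \varepsilon^{d-1}l_d\,]$. For $\mathcal I\subset\{1,\dots,d\}$ put
$$
f_{\mathcal I}=\det\begin{bmatrix}sI-A&l_{\mathcal I}\\-c_{\mathcal I}&0\end{bmatrix},\qquad f_k=f_{\{1,\dots,k\}} .
$$
If $|\mathcal I|=k$, then $f_{\mathcal I}$ is a linear combination of minors of $sI-A$ of size $n-k$. So $f_{\mathcal I}\in\mathcal P_k$. The coefficient of $\lambda^k$ in $\det(sI-A+\lambda LC)$ is
$$
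\sum_{|\mathcal I|=k}\varepsilon^{\sum_{i\in\mathcal I}(i-1)}f_{\mathcal I}=\varepsilon^{k(k-1)/2}F_k(l,\varepsilon).
$$
Here $F_k$ is a polynomial map into $\mathcal P_k$, and $F_k(l,0)=f_k$. We must solve $F_k(l,\varepsilon)=q_k(\cdot,\varepsilon)$ for all $k$.

We first solve these equations at $\varepsilon=0$, one at a time. Start with $X_0=\mathbb R^n$ and $A_0=A$. At stage $k$ we have a map $A_{k-1}$ on $X_{k-1}=\bigcap_{i<k}\ker c_i$, obtained by successive compressions. It satisfies $\delta_i(A_{k-1})=\delta_{i+k-1}(A)$ for $i\ge1$. For $l_k\in X_{k-1}$, expansion along the rows $c_i$ and the columns $l_i$, $i<k$, gives
$$
f_k=\Big(\prod_{i<k}c_il_i\Big)\det\begin{bmatrix}sI-A_{k-1}&l_k\\-c_k|_{X_{k-1}}&0\end{bmatrix}.
$$
Apply Lemma 5 to $A_{k-1}$. For almost every $c_k$, the map $l_k\mapsto f_k$ is onto $\mathcal P_k$. We can also choose $l_k$ with $f_k=q_k(\cdot,0)$ so that the induction continues.

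The set of $(c_1,\dots,c_k)$ for which the first $k$ stages can be completed is semialgebraic. By induction and Fubini's theorem it has full measure. A semialgebraic null set lies in a proper algebraic set, so all $d$ stages can be completed outside such a set.

The function $f_k$ depends only on $l_1,\dots,l_k$ and is linear in $l_k$. At the solution just found, the derivative of $l\mapsto(f_1,\dots,f_d)$ is therefore block triangular with surjective diagonal blocks. It is thus onto $\mathcal P_1\times\dots\times\mathcal P_d$. The implicit function theorem continues the solution to small $\varepsilon$. ∎

The next result establishes the existence statement in Theorem 1(c).

**Lemma 7.** *Under the assumptions of Theorem 1(c) and condition (S), a static synchronizing law exists for all $C\in\mathbb R^{r\times n}$ outside a proper algebraic set.*

**Proof.** Let $m^*$ be the largest algebraic multiplicity of an imaginary eigenvalue. If there is no such eigenvalue, take $L=0$. Otherwise put $d=\min(r,m^*)$ and use only the first $d$ outputs.

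Factor $a=a_0a_1\cdots a_d$ into real polynomials as follows. The factor $a_0$ contains the stable roots. Each imaginary root is distributed among $a_1,\dots,a_d$ as evenly as possible, in the same way as its conjugate. Then $a_1,\dots,a_d$ are nonconstant, and their roots have multiplicity at most $\kappa_0$.

An imaginary eigenvalue has at most $d$ Jordan blocks. Among the partitions of an integer into at most $d$ parts, the most even one minimizes the sum of the $k$ largest parts, for every $k$. It follows that $a_0$ times any $d-k$ of the factors $a_1,\dots,a_d$ is divisible by $\delta_k(A)$.

If $\kappa_0=1$, put $b_k=a_k'$. If $\kappa_0=2$, put $b_k=a_k'+\eta a_k''$, where $\eta>0$ is chosen by (3) so that (4) holds on $\Lambda$. Then
$$
a_0\prod_{k=1}^d\big(a_k+\varepsilon^{k-1}\lambda b_k\big)=a+\sum_{k=1}^d\varepsilon^{k(k-1)/2}q_k(s,\varepsilon)\lambda^k ,
$$
where $q_k(\cdot,\varepsilon)\in\mathcal P_k$. The polynomial $q_k(\cdot,0)=a_0b_1\cdots b_ka_{k+1}\cdots a_d$ has degree $n-k$.

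Lemma 6 provides a gain $L$ with this characteristic polynomial, for some $\varepsilon<1$. The gain $\varepsilon^{1-d}L$ then yields
$$
\chi(s,\lambda)=a_0\prod_{k=1}^d\big(a_k+\varepsilon^{k-d}\lambda b_k\big).
$$
Both (4) and $\operatorname{Re}\lambda>0$ persist when $\lambda$ is multiplied by $\varepsilon^{k-d}\ge1$. By Lemma 4, $\chi$ is Hurwitz for all $\lambda\in\Lambda$. ∎

## 5 Cases when no synchronizing feedback exists

The indices arise from the following local statement.

**Lemma 8.** *Let $\kappa=\kappa_0(\Lambda)$ be finite, and let $f(z,\lambda)$ be holomorphic near $(0,0)$. Suppose $f(z,0)$ has finite order $m$ at $z=0$, and $f(0,\lambda)$ has finite order $j$ at $\lambda=0$. Suppose also that $f(z,\lambda)\ne0$ for all small $z$ with $\operatorname{Re}z\ge0$ and all small $\lambda\in\Lambda$. Then $m\le\kappa j$, and $\partial_\lambda f(z,0)$ has order at least $m-\kappa$.*

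**Proof.** Assume $m\ge1$. By Weierstrass preparation, $f$ is a unit times
$$
z^m+c_1(\lambda)z^{m-1}+\dots+c_m(\lambda),
$$
where $c_k(0)=0$ and $c_m$ has order $j$. All estimates below are for $\lambda\to0$ in $\Lambda$.

The roots $z_i=x_i+\mathrm iy_i$ have $x_i<0$, and their sum is $-c_1=O(|\lambda|)$. Hence each $x_i=O(|\lambda|)$. The sum of their squares is holomorphic in $\lambda$, so
$$
\sum_iz_i^2=\beta\lambda+O(|\lambda|^2)
$$
for a constant $\beta$. Taking real parts gives $\sum y_i^2=-\operatorname{Re}(\beta\lambda)+O(|\lambda|^2)$.

If $\beta=0$, every root is $O(|\lambda|)$. If $\beta\ne0$, every root is $O(|\lambda|^{1/2})$. In that case $\sum x_iy_i=O(|\lambda|^{3/2})$, so $\beta\lambda=-\sum y_i^2+O(|\lambda|^{3/2})$. Comparing moduli, we obtain
$$
\beta\lambda=-|\beta||\lambda|+O(|\lambda|^{3/2}).
$$
The same holds for $\bar\lambda\in\Lambda$. Subtracting gives $\operatorname{Im}\lambda=O(|\lambda|^{3/2})$, so $\kappa=2$.

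In both cases every root is $O(|\lambda|^{1/\kappa})$. Therefore $c_k$ has order at least $k/\kappa$. Taking $k=m$ gives the first assertion. Since $c_k'(0)=0$ for $k>\kappa$, the second follows too. ∎

The next lemma completes the proofs of Theorem 1(a) and (c).

**Lemma 9.** *A triple that is synchronizable with respect to $\mathcal S$ passes the test for the indices of $\mathcal S$. If $\kappa_0<\infty$ and $C$ has $r$ rows, then (S) holds.*

**Proof.** Divide (2) by $(s+1)^{n+\deg a_c}$, and write the result as $\sum_{k=0}^d\chi_k(s)\lambda^k$ with $\chi_d\not\equiv0$. Then $d\le\rho$. This function equals $1$ at $s=\infty$, so it has no zero in $\mathbb H\times\Lambda$.

Every minor of $K$, multiplied by $a_c$, is a polynomial of degree at most $\deg a_c$. The Cauchy–Binet formula therefore gives
$$
\operatorname{ord}_s\chi_k\ge\pi_k(s)\qquad(s\in\mathbb H).\tag{5}
$$
Fix $s\in\mathbb H$. Let $j$ and $j'$ be the smallest and largest $k$ with $\chi_k(s)\ne0$. By (5), $j$ satisfies (T1).

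Suppose $\kappa_0<\infty$. If $s\in\mathbb H^\circ$, then $\chi_0(s)\ne0$. Otherwise Hurwitz's theorem would give a zero near $s$ for small $\lambda\in\Lambda$. If $s\in\partial\mathbb H$, Lemma 8 gives $\operatorname{ord}_s\chi_0\le\kappa_0j$. With (5), this proves (T2).

Suppose $\kappa_\infty<\infty$. Apply the same argument to $\sum_k\chi_k\lambda^{d-k}$ and the set $1/\Lambda$. It gives $\chi_d(s)\ne0$ on $\mathbb H^\circ$, and on $\partial\mathbb H$ it gives
$$
\operatorname{ord}_s\chi_d\le\kappa_\infty(d-j')\le\kappa_\infty(d-j).
$$
This proves (T3). Condition (S) follows from (T2) and $\nu(s)\le j\le\rho\le r$. ∎

The following lemma completes the proof of Theorem 1(b). Stabilizability and detectability are necessary by Lemma 9.

**Lemma 10.** *Let $(A,B,C)$ be stabilizable and detectable, with $\nu(s_0)>\rho(s_1)$ for some $s_0,s_1\in\mathbb H^\circ$. Then for some $M>1$ it is not synchronizable with respect to the two-node interconnections with $\Lambda=[1,M]$.*

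**Proof.** Suppose a law exists for every $M$. For $s\in\mathbb H^\circ$, regard its polynomial $\chi(s,\cdot)$ as having $\rho$ roots $\lambda_i(s)$ on the Riemann sphere, with missing roots placed at $\infty$. None lies in $[1,M]$. By (5) and Fact 1, at least $\nu(s_0)$ of them equal $0$ at $s_0$. Likewise at least $\rho-\rho(s_1)$ of them equal $\infty$ at $s_1$.

The function
$$
\Theta_M(\lambda)=\frac{w-1}{w+1},\qquad w=M^{1/4}\sqrt{\frac{\lambda-1}{\lambda-M}},
$$
maps the complement of $[1,M]$ onto the unit disc. As $M\to\infty$, we have $\Theta_M(0)\to-1$ and $\Theta_M(\infty)\to1$. Put
$$
Q_M(s,t)=\prod_{i=1}^\rho\big(t-\Theta_M(\lambda_i(s))\big).
$$
Its coefficients are symmetric in the roots, hence holomorphic in $s\in\mathbb H^\circ$, and they are bounded uniformly in $M$. By Montel's theorem, $Q_M$ converges locally uniformly along some sequence $M\to\infty$. The limit $Q$ is monic of degree $\rho$ in $t$.

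By the Gauss–Lucas theorem, $\partial_t^kQ_M(s,\pm1)\ne0$ for $k<\rho$. By Hurwitz's theorem, each $\partial_t^kQ(\cdot,\pm1)$ is then either nowhere zero or identically zero. Evaluating at $s_0$ shows that $t=-1$ is a root of $Q(s,\cdot)$ of multiplicity at least $\nu(s_0)$ for every $s$. Evaluating at $s_1$ shows that $t=1$ is always a root of multiplicity at least $\rho-\rho(s_1)$. These multiplicities add up to more than $\rho$, a contradiction. ∎

Our last lemma establishes Theorem 1(d).

**Lemma 11.** *Let $B=I$, and denote the coordinates of one system by $v_1,v_2,\dots$. Consider the following two uncontrolled dynamics and outputs.*

1. *For the undirected connected interconnections:*
$$\dot v_1=v_2,\quad \dot v_2=v_3,\quad \dot v_3=v_4,\quad \dot v_4=0,\qquad y=(v_1,\,v_4).$$
2. *For $\mathcal G_{>0}$:*
$$\dot v_1=v_2,\quad \dot v_2=0,\quad \dot v_3=v_4+v_5,\quad \dot v_4=-v_3+v_6,\quad \dot v_5=v_6,\quad \dot v_6=-v_5,$$
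*with $y=(v_1+v_3,\,v_5)$.*

*Each system is observable, satisfies (S) with $r=2$, and is synchronizable with respect to the stated set. Neither admits a static synchronizing law.*

**Proof.** Both systems are observable from the first output alone. The first has the eigenvalue $0$ with multiplicity four. The second has the eigenvalues $0,\pm\mathrm i$, each with multiplicity two. In both, $\rho(s)=2$ at all finite points and $\pi_2(\infty)=2$. The test is passed with $d=2$, taking $j=2$ at finite points and $j=0$ at $\infty$.

Suppose a static gain $L$ works, and let $(\ell_1,\ell_2,\dots)^T$ be its first column. We have
$$
\partial_\lambda\chi(s,0)=a(s)\operatorname{tr}\big[C(sI-A)^{-1}L\big].
$$
By Lemma 8, the imaginary poles of this trace have order at most $\kappa_0$. In both examples the second column of $L$ contributes only simple poles.

In the first example, the coefficient of $s^{-4}$ in the trace is $\ell_4$, so $\ell_4=0$. The subspace $\{v_4=0\}$ is then invariant under $A-\lambda LC$. On it we have a triple integrator with one output, which violates (S).

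In the second example, the coefficient of $(s-\mathrm i)^{-2}$ is $(\ell_5-\mathrm i\ell_6)/2$, so $\ell_5=\ell_6=0$. The subspace $\{v_5=v_6=0\}$ is then invariant. On it we have one output and a double eigenvalue at zero, which again violates (S).

In each case, Lemma 9 shows that the restriction of $A-\lambda LC$ is not Hurwitz for some $\lambda\in\Lambda$. ∎

## 6 Dual problem and consequences

The test is unchanged when $(A,B,C)$ is replaced by $(A^T,C^T,B^T)$. Transposition also carries Theorem 1(c) and (d) over to state coupling, where $C=I$. There $r$ is the number of inputs, and the static statement holds for almost every $B$.

For the most common sets, the test simplifies. Call a triple *admissible* if it is stabilizable and detectable and $A$ has no eigenvalue in $\mathbb H^\circ$. Let $m^*=\max_{\partial\mathbb H}m$.

**Corollary 1.** *Let $\kappa_0<\infty=\kappa_\infty$. A triple is synchronizable if and only if it is admissible and $m(s)\le\kappa_0\,\rho(s)$ at every imaginary eigenvalue $s$.*

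**Proof.** Take $d=\rho$, and at each finite point take the largest $j$ allowed by (T1), namely $j=\rho(s)$. ∎

For a single-input integrator chain we have $\rho(0)\le1$, whatever is measured. So the obstructions found in [15] for the standard consensus laws apply to every linear time-invariant law.

**Corollary 2.** *A triple is synchronizable with respect to $\mathcal G_{>0}$ if and only if it is admissible, $m^*\le\rho$, and*
$$
\pi_{m^*}=0\ \text{ on }\mathbb H^\circ,\qquad m+\pi_{m^*}\le m^*\ \text{ on }\partial\mathbb H .
$$

**Proof.** Suppose the test is passed with some $d$. Then $d\ge m^*$, and $m+\pi_d\le d$ on $\partial\mathbb H$. Since $\nu(s)\le m^*$, Fact 1 shows that at each point either $\pi_{m^*}=0$ or $\pi_{m^*}\le\pi_d-(d-m^*)$. This gives the stated conditions.

Conversely, take $d=m^*$ and $j=m(s)\ge\nu(s)$. If $j>\rho(s)$ at a finite point, then $\pi_d(s)\ge d-\rho(s)>d-j$, contrary to the assumption. So (T1) holds, and (T2) and (T3) are immediate. ∎

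At $s=\infty$ the condition reads $\operatorname{rank}CB\ge m^*$. For example, a minimal realization of
$$
P(s)=\operatorname{diag}\Big(\frac1{s^2},\ \frac1{s+1},\ \frac{s-1}{(s+1)^2}\Big)
$$
is synchronizable over all connected graphs. It is neither neutrally stable nor minimum phase.

Suppose finally that each controller also shares $q$ scalar signals with its neighbors. That is, it produces a linear function $\zeta_i\in\mathbb R^q$ of its state and receives $\sum_j\gamma_{ij}(\zeta_j-\zeta_i)$.

This is the problem of Definition 1 for the enlarged system $\operatorname{diag}\big(P,(s+1)^{-1}I_q\big)$. A law for the enlarged system is of this form. Conversely, given a law of this form, drive the added states with $\dot\zeta_i+\zeta_i$, which the controller can compute, and share them in place of $\zeta_i$. This only adds closed-loop modes at $-1$. Theorem 1 therefore determines the least possible $q$.

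**Corollary 3.** *Let the triple be admissible.*

1. *If $\kappa_0<\infty=\kappa_\infty$, the least $q$ is the largest of $0$ and the numbers $\lceil m(s)/\kappa_0\rceil-\rho(s)$, where $s$ runs over the imaginary eigenvalues.*
2. *For $\mathcal G_{>0}$, the choice $q=m^*$ always suffices. For $P=1/s^n$ with $n\ge2$, no smaller $q$ does.*

**Proof.** The enlargement adds $q$ to $\rho(s)$ at each finite $s\in\mathbb H$, and adds $q$ to $\operatorname{rank}CB$. Part 1 follows from Corollary 1, and sufficiency in part 2 from Corollary 2. For $P=1/s^n$ with $n\geq2$, the enlarged system has $\operatorname{rank}CB=q$ and $m^*=n$, so Corollary 2 forces $q\ge n$. ∎

## 7 Conclusion

When a set of connected graphs allows arbitrarily weak or arbitrarily strong coupling, synchronizability by a linear time-invariant law depends only on two indices of the set and on the pole and zero orders of one system. The conditions are exact and the laws are constructed. For fully actuated systems under weak coupling, static gains attain the sharp multiplicity bound for almost every output matrix.

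Two questions are not answered here. We have not described the exceptional output matrices in Theorem 1(c), and Lemma 11 shows that rank and observability do not detect them. Also, when both indices are infinite and the rank condition of Theorem 1(b) fails, the answer depends quantitatively on the set, as it does for scalar gain margins [6]. We have not computed that dependence.
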